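# Almost every singular point of an optimal torsional partition is a triple junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fioravanti, Soave and Tortone proved that the free boundary of an optimal torsional partition in $\mathbb R^N$ is a $C^{1,\alpha}$ hypersurface outside a singular set of dimension at most $N-2$. We prove that the free boundary and its singular set have locally finite measure in dimensions $N-1$ and $N-2$. We also prove that, outside a closed $\mathcal H^{N-2}$-null set, every singular point is a $C^{1,\alpha}$ triple junction with $120^\circ$ angles. In the plane there are no other singularities.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded smooth domain, let $k\ge2$, and set
$$\mathbb T=\{\xi\in[0,\infty)^k:\xi_i\xi_l=0\text{ for }i\ne l\},\qquad J(v,D)=\int_D\big(|\nabla v|^2-2\lambda\cdot v\big).$$
Throughout, $u$ solves one of the following two problems from [FST], and $\omega_i=\{u_i>0\}$ is its $i$-th *phase*.

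**(A)** Minimize $\int_\Omega|\nabla u|^2$ over $u\in H^1_0(\Omega;\mathbb T)$ with $\int u_i=1$ for all $i$. This is equivalent to minimizing $\sum_i1/T(\omega_i)$ over partitions, where $T$ is the torsional rigidity. Here we put $\lambda_i=\int|\nabla u_i|^2$.

**(B)** Given $\lambda\in(0,\infty)^k$, minimize $J(\cdot,\Omega)$ over $H^1(\Omega;\mathbb T)$ with prescribed nontrivial Lipschitz traces.

Let $Z=\Omega\cap\{u=0\}$. The *vanishing order* $\mathcal O(x)$ is the supremum of those $\gamma$ for which
$$r^{2-N}\int_{B_r(x)}|\nabla u|^2+r^{1-N}\int_{\partial B_r(x)}|u|^2=O(r^{2\gamma}).$$
Put $\mathcal R=\{x\in Z:\mathcal O(x)=1\}$ and $\Sigma=Z\setminus\mathcal R$.

### Previous results

The best known result for (A) and (B) is the following.

**Theorem 0** ([FST, Theorems 1.5, 1.7, 1.9]). *The set $Z$ has empty interior, $\mathcal O\in\{1\}\cup[3/2,2]$ on $Z$, and $\dim_{\mathcal H}Z\le N-1$. The set $\Sigma$ is closed in $\Omega$, has dimension at most $N-2$, and is discrete if $N=2$. Near each point of $\mathcal R$ exactly two phases $i\neq l$ are present, and $w=u_i-u_l$ is $C^{1,\alpha}$ with $\nabla w\ne0$.*

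The structure of $Z$ near $\Sigma$ was left open, even in the plane. Indeed, [FST, Proposition 9.1] constructs infinitely many planar 2-homogeneous critical profiles, with arbitrarily many phases and in general unequal angles; see also [FST, Remark 1.8].

More is known for related problems.

- For harmonic and spectral partitions, Alper [A] proved rectifiability and measure bounds for the singular set, and Ognibene and Velichkov [OV] proved regularity near points of order $3/2$. Tetrahedral points of harmonic partitions are treated in [DSS2].
- De Silva, Savin and Shahgholian [DSS1] studied triple junctions for $J$ with the opposite sign, $\lambda_i<0$. There every solution is a minimizer, and quadratic junctions with unequal angles do occur.
- For the scalar equation $-\Delta w=1_{\{w>0\}}$, Monneau and Weiss [MW] showed by a second variation argument that minimizers have no singular points.

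### The new result

Put $\mathcal Y=\{x\in Z:\mathcal O(x)=3/2\}$ and $\mathcal S=\Sigma\setminus\mathcal Y$. A *cross* is a $\mathbb T$-valued map with $|v|=c|x_1x_2|$, $c>0$, in some orthonormal coordinates, and with different phases in adjacent quadrants.

**Theorem 1.** *Let $u$ solve (A) or (B).*

**(a)** *For every compact $K\subset\Omega$,*
$$\mathcal H^{N-1}(Z\cap K)<\infty,\qquad \big|\{\operatorname{dist}(\cdot,\Sigma\cap K)<r\}\big|\le C(u,K)\,r^2\quad(0<r<1).$$
*The set $\Sigma$ is $(N-2)$-rectifiable and has locally finite $\mathcal H^{N-2}$ measure.*

**(b)** *Near each point of $\mathcal Y$ exactly three phases are present and $\Sigma=\mathcal Y$ is an $(N-2)$-manifold of class $C^{1,\alpha}$, for some $\alpha>0$. There $Z$ consists of three hypersurfaces that are $C^{1,\alpha}$ up to their common boundary $\mathcal Y$ and meet at $120^\circ$.*

**(c)** *The set $\mathcal S$ is closed in $\Omega$, and $\mathcal H^{N-2}(\mathcal S)=0$. If $N\geq 3$, the points of $\mathcal S$ at which no blow-up is a cross form a set of dimension at most $N-3$.*

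**(d)** *If $N=2$, then $\mathcal S=\emptyset$. Thus $Z$ is a locally finite network of $C^{1,\alpha}$ arcs meeting in threes at $120^\circ$, whatever the values of the $\lambda_i$.*

In particular, none of the quadratic profiles of [FST, Proposition 9.1] is a blow-up of a minimizer. Parts (c) and (d) are false for harmonic partitions, where the cross is a minimizer. We do not prove that the points with a cross blow-up have dimension at most $N-3$; for these we obtain only $\mathcal H^{N-2}$-nullity.

There are two main new ingredients. The first is an exactly monotone frequency, valid at every centre and scale, including at the quadratic threshold (Section 3). The second is an instability argument for crosses. Their instability disappears in the blow-up limit, so it must be accumulated over infinitely many scales along a rectifiable piece of $\Sigma$ (Section 6). The use of the second variation is inspired by [MW]. Part (a) follows the strategy of Naber and Valtorta [NV], and part (b) follows the scheme of [OV] and uses their epiperimetric inequality.

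## 2. Results used

Write $n=N-2$. Let $\lambda\in\{0\}\cup(0,\infty)^k$ and $\Lambda=\max_i\lambda_i$. A *$\lambda$-solution* is a locally Lipschitz $\mathbb T$-valued map $v$ such that
$$-\Delta v_i=\lambda_i\text{ in }\{v_i>0\},\qquad-\Delta v_i\le\Lambda,\qquad-\Delta\Big(v_i-\sum_{l\ne i}v_l\Big)\ge-\Lambda,\tag{2.1}$$
$$\int\Big[(|\nabla v|^2-2\lambda\cdot v)\operatorname{div}\xi-2\sum_i\nabla v_i\cdot D\xi\,\nabla v_i\Big]=0\quad\text{for all }\xi\in C_c^\infty.\tag{2.2}$$

**(F1)** The minimizer $u$ is a $\lambda$-solution [FST, Section 2, Theorem 1.9, Remark 5.4].

**(F2)** For $x$ in a compact subset of $Z$ and small $r$, we have $J(u,B_r(x))\le J(w,B_r(x))+Cr^{2N+1}$ for every $\mathbb T$-valued $w$ with the same trace [FST, Proposition 1.6]. For (B) this is trivial.

**(F3)** Solutions satisfy $\|\nabla v\|_{L^\infty(B_{1/2})}\le C(\|v\|_{H^1(B_1)}+\Lambda)$ [CTV, Section 8]. Hence $\lambda^{(j)}$-solutions that are bounded in $H^1_{\rm loc}$, with $\lambda^{(j)}\to\lambda'$, subconverge locally uniformly and strongly in $H^1_{\rm loc}$ [FST, proof of Lemma 7.1]. Conditions (2.1) and (2.2) pass to the limit.

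The 0-solutions are energy-minimizing maps into $\mathbb T$. A nontrivial one on a connected domain does not vanish identically on the boundary of any ball in the domain; see [OV, Section 2]. A *Y-map* is a map with $|v|=c\rho^{3/2}|\cos(3\theta/2)|$, $c>0$, in some cylindrical coordinates, with three different phases in its three wedges.

**(H1)** There is $\delta_N>0$ such that a nonzero homogeneous 0-solution vanishing at the origin has degree $1$, $3/2$, or at least $3/2+\delta_N$. In degree 1 it is $c(x_1^+,x_1^-,0,\dots,0)$ up to rotation and relabelling. In degree $3/2$ it is a Y-map [OV, Theorem 1.1 and Sections 2–3].

**(H2)** Let $\mathcal W(v)=\int_{B_1}|\nabla v|^2-\frac32\int_{\partial B_1}|v|^2$. There is $\epsilon_0\in(0,1)$ with the following property. Suppose that $\bar v$ is a Lipschitz, $3/2$-homogeneous map with three phases, sufficiently close in $H^1(B_1)$ to a normalized Y-map, and that its phases are sufficiently close to the corresponding wedges in Hausdorff distance in $\overline B_1$. Then some $\mathbb T$-valued $w$ with the same trace satisfies $\mathcal W(w)\le(1-\epsilon_0)\mathcal W(\bar v)$ [OV, Theorem 1.2].

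For $n\ge1$ and a measure $\mu$, let
$$\beta_\mu(x,r)^2=\inf_Lr^{-n-2}\int_{B_r(x)}\operatorname{dist}(y,L)^2\,d\mu(y),$$
where $L$ ranges over affine $n$-planes.

**(G1)** Let $B_{s_l}(y_l)\subset B_2$ be disjoint and $\mu=\sum s_l^n\delta_{y_l}$. If $\int_{B_r(z)}\int_0^r\beta_\mu(y,s)^2\frac{ds}s\,d\mu(y)\le J_0r^n$ whenever $B_r(z)\subset B_2$, then $\mu(B_1)\le C(N)\max(1,J_0^{1/2})$ [M, Theorem 1.1].

**(G2)** Let $\mu$ be the restriction of $\mathcal H^n$ to a compact set of finite measure. If $\int_0^1\beta_\mu(x,r)^2\frac{dr}r<\infty$ for $\mu$-a.e. $x$, then the set is $n$-rectifiable [AT].

**(G3)** Let $f:E\to\mathbb R$, $E\subset\mathbb R^N$. Suppose that for every $x\in E$ and $\epsilon>0$ there is $\varrho>0$ such that, for all $r<\varrho$, the set $\{y\in E\cap\overline B_r(x):|f(y)-f(x)|\le\varrho\}$ lies within $\epsilon r$ of some $d$-plane through $x$. Then $\dim_{\mathcal H}E\le d$ [FRS, Proposition 7.3].

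## 3. A monotone frequency

Let $v$ be a nontrivial $\lambda$-solution and let $x$ be any point. A dot denotes $r\,\partial_r$. Put $v_r(y)=r^{-2}v(x+ry)$ and
$$h=\int_{\partial B_1}|v_r|^2,\quad I=\int_{B_1}|\nabla v_r|^2,\quad F=\int_{B_1}\lambda\cdot v_r,\quad P=\int_{\partial B_1}|\dot v_r|^2,\quad W=I-2F-2h.$$
Integration by parts and (2.2) give the Weiss identities [FST, Section 5.1]
$$b:=W+F=\int_{\partial B_1}v_r\cdot\dot v_r,\qquad\dot h=2b,\qquad\dot W=2P.$$

Set $m=(h+\Lambda^2)^{1/2}$, so that $\dot m=b/m$. Each function $v_i+\Lambda|\cdot-x|^2/(2N)$ is subharmonic, so $F\le C\Lambda(h^{1/2}+\Lambda)$. We may therefore fix $c_0=c_0(N,k)$ so that, with $A=c_0\Lambda$,
$$0\le F\le Am/4.$$
Writing $t^\pm=\max(\pm t,0)$, define
$$\nu=\frac{W^+-(W+Am)^-}{m^2},\qquad\mathcal N=2+\nu,\qquad\Theta=\mathcal N+\arctan\frac W{A\Lambda}.$$
If $\lambda=0$, then $\mathcal N$ is Almgren's frequency and we set $\Theta=\mathcal N$. The quantity
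$$D=m^{-2}\int_{\partial B_1}|\dot v_r-\nu v_r|^2$$
measures the failure of $v$ to be $\mathcal N$-homogeneous about $x$.

**Proposition 3.1.** *The functions $\mathcal N$ and $\Theta-\mathcal N$ are nondecreasing in $r$. For some $c=c(N,k)>0$ and a.e. $r$,*
$$\dot\Theta\ge cD,\qquad\text{and}\qquad\dot{\mathcal N}\ge c\,(D+A^2/m^2)\ \text{ wherever }\mathcal N<2.\tag{3.1}$$

*Proof.* All these functions are locally Lipschitz in $r$, and $W$ is nondecreasing. By Cauchy–Schwarz, $\Pi:=P-b^2/m^2\ge0$. Since $h\le m^2$,
$$m^2D=P-2\nu b+\nu^2h\le\Pi+(b-\nu m^2)^2/m^2.$$

Where $W>0$, we have $b-\nu m^2=F\le b$, and so
$$m^2\dot\nu=2\Pi+2bF/m^2\ge2m^2D.$$

Where $W<-Am$, we have $-b\ge3Am/4$ and $|b-\nu m^2|=Am-F\le Am$. Hence $m^2D\le\Pi+A^2$, while
$$m^2\dot\nu=2\Pi+(-b)(Am-2F)/m^2\ge2\Pi+\tfrac38A^2.$$

Almost everywhere on $\{-Am\le W\le0\}$ we have $\nu=\dot\nu=0$. If $\lambda\neq0$, then $A^2\Lambda^2+W^2\le2A^2m^2$ there, so
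$$\dot\Theta=\frac{2A\Lambda P}{A^2\Lambda^2+W^2}\ge\frac P{c_0m^2}=\frac D{c_0}.$$
If $\lambda=0$, the first computation applies for every sign of $W$. ∎

The definitions also give
$$\mathcal N\ge0,\qquad\Big|\frac{\dot m}m-\nu\Big|\le\frac Am\le c_0,\qquad I\le(\nu^++C)m^2,\qquad\frac{\dot m}m\le\nu\ \text{ if }\nu<0.\tag{3.2}$$

Let $\gamma_v(x)=\mathcal N_v(x,0+)$. We omit the subscript when $v=u$.

If $\gamma_v(x)<2$, then (3.2) gives $m\to\infty$ as $r\to0$, and then $r^2m=r^{\gamma_v(x)+o(1)}$. In particular $\gamma_v\ge1$ at zeros of $v$, because $v$ is Lipschitz.

If $\lambda\ne0$, then $\gamma_v(x)\le2$. Otherwise $\dot m/m\ge\nu\ge c>0$ would force $m\to0$, although $m\geq\Lambda$.

If $\gamma_v(x)=2$, then $W\ge-Am$ at all radii. Thus $\dot m\ge-A$, and
$$m(x,r)\le m(x,r_0)+A\log(r_0/r)\qquad(r<r_0).\tag{3.3}$$
This is the $r^2|\log r|$ growth familiar from the scalar problem [ASW].

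Together with Theorem 0, these observations show that $\gamma=\mathcal O$ on $Z$.

### Limits of rescalings

Fix a compact $K\subset\Omega$, enlarged slightly when necessary, and a small $r_0>0$. Constants may now depend on $u$ and $K$. By monotonicity, $\mathcal N$ and $\Theta$ are bounded on $K\times(0,r_0]$. The map
$$u_{x,r}(y)=\frac{u(x+ry)}{r^2m(x,r)}$$
is a $\lambda/m(x,r)$-solution, and $\mathcal N$ and $\Theta$ are invariant under this rescaling. By (3.2) and (F3), for each $T$ these maps are uniformly bounded and Lipschitz on $B_T$, for $x\in K$ and small $r$. Also $m(x,r)$ and $m(x',r')$ are comparable when $r'\approx r$ and $|x-x'|\lesssim r$.

A *limit* is a map $v=\lim u_j$ on $\mathbb R^N$, where $u_j=u_{x_j,r_j}$, $x_j\in Z\cap K$, $r_j\to0$, and the convergence is as in (F3). It is a $\lambda'$-solution for some nonnegative multiple $\lambda'$ of $\lambda$. If $x_j\equiv x$, we call it a *blow-up* at $x$. We pass to subsequences without comment.

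**Lemma 3.2.** *Let $v$ be a limit, and let $z_j\in K$ satisfy $(z_j-x_j)/r_j\to p$.*

1. *The map $v$ does not vanish identically on any ball $B_t$.*
2. *If $\epsilon_j/r_j\to0$, then $\gamma_v(p)\ge\limsup\mathcal N(z_j,\epsilon_j)\ge\limsup\gamma(z_j)$.*
3. *If $\Theta(z_j,Tr_j)-\Theta(z_j,r_j/T)\to0$ for every $T>1$, then $v$ is homogeneous about $p$, of degree $\lim\mathcal N(z_j,r_j)$.*
4. *If $\mathcal N(x_j,tr_j)\to\gamma<2$ for every $t>0$, then $\lambda'=0$ and $v$ is $\gamma$-homogeneous.*

*Proof.* (1) If $\lambda'=0$, then $\int_{\partial B_1}|v|^2=1$ and unique continuation applies. Suppose that $\lambda'\ne0$ and $v=0$ on $B_t$. Choose $0\le\psi\in C_c^\infty(B_{t/2})$ with $\int(|\nabla\psi|^2-2\lambda_1'\psi)<0$, and a cutoff $\eta\in C_c^\infty(B_t)$ equal to 1 on $B_{t/2}$. The competitor $(1-\eta)u_j+\psi e_1$ contradicts (F2), whose rescaled error is $O(r_j^{N-1})$.

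Statement (2) follows from monotonicity and the convergence of $\mathcal N$ at each fixed radius. Statements (3) and (4) follow by integrating (3.1). ∎

The proofs of (3) and (4) also apply to blow-ups of any nontrivial solution at a fixed point. By (H1), $\gamma\ge3/2+\delta_N$ on $\mathcal S$, where we may assume $\delta_N\le1/2$. Since $\gamma$ is upper semicontinuous, $\mathcal S$ is closed in $\Omega$.

We will use *cone splitting*: a nonzero map that is homogeneous about both $p$ and $p'$ is invariant in the direction $p-p'$. Indeed, its growth at infinity shows that the two degrees agree, and one subtracts the two Euler identities.

Call a solution *cylindrical* if it is nonzero, homogeneous of degree $\gamma\ge1$, and invariant along an $n$-dimensional subspace, its *axis*.

**Lemma 3.3.** *A cylindrical $\lambda'$-solution $v=\rho^\gamma G(\theta)$ consists of finitely many wedges whose closures cover $\mathbb R^N$. Adjacent wedges carry different phases, and $|G'|$ has the same value $\kappa>0$ on all faces. In particular, $\gamma_v=1$ at zeros off the axis. If $\lambda'=0$, each wedge has opening $\pi/\gamma$. If $\lambda'\ne0$, then $\gamma=2$, and a wedge of phase $i$ has opening $a\in(0,\pi/2)$ with $\lambda_i'=2\kappa\cot a$.*

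*Proof.* If $\lambda'\ne0$, the equation forces $\gamma=2$. Testing (2.2) with $\xi=\zeta(\rho)f(\theta)\chi(z)\rho e_\theta$, where $z$ is the axial variable, gives
$$\int\big(|G'|^2+\gamma^2|G|^2+2\lambda'\cdot G\big)f'\,d\theta=0$$
for all periodic $f$. So the bracket equals a constant $\kappa^2>0$ a.e., and $\{G=0\}$ is a null set.

On each positivity arc, $G_i''+\gamma^2G_i=-\lambda_i'$. Integrating this equation shows that the arc is not the whole circle. Measuring $\theta$ from an endpoint, we get $G_i=(\kappa/\gamma)\sin\gamma\theta$ if $\lambda'=0$, and $G_i=\sin\theta\,(\kappa\cos\theta-\frac12\lambda_i'\sin\theta)$ otherwise. This determines the openings, so there are finitely many arcs. Equal phases on adjacent arcs would violate the last inequality in (2.1). ∎

**Lemma 3.4.** *Let $u_j\to v$ be a limit, and let $p$ be a zero of $v$ with $\gamma_v(p)<3/2$. There are a ball $B$ about $p$ and labels $i\ne l$ such that, for large $j$, only the phases $i,l$ of $u_j$ meet $B$. Moreover $u_{j,i}-u_{j,l}\to v_i-v_l$ in $C^1(\overline B)$, and $\nabla(v_i-v_l)\ne0$ on $\overline B$.*

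*Proof.* By Lemma 3.2(4) and (H1), $\gamma_v(p)=1$ and the blow-ups of $v$ at $p$ are two-phase linear maps. Hence every ball about $p$ contains zeros of $u_j$ for large $j$.

Fix a small $\eta=\eta(N)>0$. Call a pair of labels *dominant* for a map if the map is $\eta$-close in $C(\overline B_1)$ to a two-phase linear map with these labels and with unit $L^2(\partial B_1)$ norm. Two maps at distance at most $2\eta$ cannot have different dominant pairs. By Lemma 3.2(4) and compactness, there is $\sigma\in(0,1/2)$ such that $u_{x,r}$ has a dominant pair whenever $x\in Z\cap K$, $r\le\sigma^2$ and $\mathcal N(x,r/\sigma)\le1+\sigma$.

Choose $s$ with $\mathcal N_v(p,s/\sigma)<1+\sigma$. If $B$ is small and $j$ is large, then every zero $q\in B$ of $u_j$ satisfies $\mathcal N_{u_j}(q,s/\sigma)\le1+\sigma$, and $(u_j)_{q,s}$ is $\eta$-close to $v_{p,s}$. So all these maps have the same dominant pair $i,l$. By continuity in $t$, this pair is dominant for $(u_j)_{q,t}$ for all $t\le s$.

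Each such $q$ is a regular point. Letting $t\to0$ and using Theorem 0, we see that the two phases near $q$ are $i$ and $l$. Thus no other phase has a boundary point in $B$. Since $B$ contains a zero, no other phase meets $B$.

Now (2.1) gives $|\Delta(u_{j,i}-u_{j,l})|\le1$ in $B$, and hence $C^{1,1/2}$ convergence on a smaller ball. The limit has nonzero gradient at $p$ because $\gamma_v(p)=1$. ∎

## 4. Measure estimates

In this section $N\ge3$. For $N=2$, part (a) will follow from (b) and (d). Fix $r_1\ll r_0$, to be decreased finitely many times. Define
$$\Sigma_\epsilon=\{x\in Z:\mathcal N(x,\epsilon)\ge5/4\}\supset\Sigma,\qquad d(x,r)=\min_{\gamma\in\mathbb R}\int_{B_4}|y\cdot\nabla u_{x,r}-\gamma u_{x,r}|^2\,dy.$$

Take $\gamma=\mathcal N(x,4r)$. By (3.1) and the bounds on $u_{x,r}$, the integral over $\partial B_t$, $t\le4$, is at most
$$Ct^{N-1}\big[\dot\Theta(x,tr)+\Theta(x,4r)-\Theta(x,tr)\big].$$
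Therefore $d(x,r)\le C\int_0^{4r}(s/r)^N\dot\Theta(x,s)\frac{ds}s$. By Fubini, for every $\tau\in(0,1)$,
$$\int_t^Rd(x,r)\frac{dr}r\le C\big[\Theta(x,4R)-\Theta(x,\tau t)\big]+C\tau^N\le C.\tag{4.1}$$
Changing the centre gives
$$d(y,r)\le Cd(z,2r)+C|y-z|^2/r^2\qquad(|y-z|\le2r).\tag{4.2}$$

**Lemma 4.1.** *There is $T_0$ such that, if $x\in\Sigma_\epsilon\cap K$, $T_0\epsilon\le r\le4r_1$, and $\mu$ is a finite measure on $Z\cap K$, then*
$$\beta_\mu(x,r)^2\le Cr^{-n}\int_{B_r(x)}d(y,r)\,d\mu(y).$$

*Proof.* Consider the quadratic form $q(e)=\min_{c\in\mathbb R}\int_{B_1}|e\cdot\nabla u_{x,r}-cu_{x,r}|^2$ on $\mathbb R^N$. We claim that its two largest eigenvalues are bounded below if $T_0$ is large and $r_1$ is small.

Otherwise Lemma 3.2(1),(2) gives a limit $v$ with $\gamma_v(0)\ge5/4$ and $N-1$ orthonormal vectors $e_l$ such that $e_l\cdot\nabla v=c_lv$ in $B_1$. A blow-up of $v$ at $0$ is again a limit, by a diagonal argument, so it is nonzero. It is homogeneous of degree $\gamma\ge5/4$ and depends on a single variable $t$. Some component then equals $c|t|^\gamma$, $c>0$, on a half-space, which contradicts the first equation in (2.1).

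Let $L$ be spanned by eigenvectors for the $n$ smallest eigenvalues. For $y,z\in Z\cap K\cap B_r(x)$, subtracting the expressions that define $d(y,r)$ and $d(z,r)$ gives
$$r^{-2}\operatorname{dist}(y,z+L)^2\le Cq\big((y-z)/r\big)\le C\big(d(y,r)+d(z,r)\big).$$
Integrate in $y$ and average in $z$ with respect to $\mu$. ∎

**Lemma 4.2.** *There are $\delta_0,C_0>0$ with the following property. Let $B_{s_l}(y_l)$ be finitely many disjoint balls with $y_l\in\Sigma_\epsilon\cap K\cap B_R(x)$ and $T_0\epsilon\le s_l\le R\le r_1$. If $\int_{s_l}^{4R}d(y_l,r)\frac{dr}r\le\delta_0$ for every $l$, then $\sum s_l^n\le C_0R^n$.*

*Proof.* We may assume that there are at least two balls. Let $\mu=\sum s_l^n\delta_{y_l}$. Let $M<\infty$ be the supremum of $\mu(B_\rho(z))/\rho^n$ over all balls containing at least two centres. It suffices to take $\rho\le R$ in this supremum.

If $y$ is a centre and $\beta_\mu(y,s)\ne0$, then $B_s(y)$ contains another centre. By disjointness, $s_l<s$ for every centre $y_l\in B_s(y)$. For each such $y_l$ we also have $\mu(B_{2s}(y_l))\le M(2s)^n$. Thus, for $r\le4R$, Lemma 4.1 and Fubini give
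$$\int_{B_r(z)}\int_0^r\beta_\mu(y,s)^2\frac{ds}s\,d\mu(y)\le CM\delta_0\,\mu(B_{2r}(z)).$$
If the left side is nonzero, then $B_{2r}(z)$ contains two centres. So the left side is always at most $CM^2\delta_0r^n$.

Now let $B_\rho(z)$, $\rho\le R$, contain two centres. The balls centred in it lie in $B_{3\rho}(z)$. Apply (G1) to these balls at scale $2\rho$. Taking the supremum gives $M\le C\max(1,M\delta_0^{1/2})$, which bounds $M$ when $\delta_0$ is small. ∎

**Proposition 4.3.** *If $\epsilon\le R\le r_1$, every $\epsilon$-separated set $\mathcal P\subset\Sigma_\epsilon\cap K\cap B_R(x)$ has at most $C(R/\epsilon)^n$ points.*

*Proof.* Call $\theta\in\mathbb R$ *good* if the bound holds, with a constant depending on $\theta$, under the extra assumption that $\Theta(\cdot,R)\le\theta$ on $\mathcal P$. Since $\Theta$ is bounded, very negative numbers are good, and it suffices to prove that every number is good. Suppose that the supremum $\theta_*$ of the good numbers is finite, and let $\theta_j=\theta_*+1/j$.

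*Step 1: normalization.* Take a configuration with a very large ratio $(\epsilon/R)^n\#\mathcal P$ at level $\theta_j$. Cover its ball by $Cj^N$ balls that are $j$ times smaller, and keep the points in the most populated one. Then restrict to a ball of almost maximal density. We obtain $\epsilon_j$-separated sets $\mathcal P_j\subset\Sigma_{\epsilon_j}\cap K$, contained in balls of radius $R_j\le r_1/j$, and numbers $\Gamma_j\to\infty$. With $\mu_j=\epsilon_j^n\sum_{y\in\mathcal P_j}\delta_y$, they satisfy
$$\mu_j(\mathbb R^N)\ge\tfrac12\Gamma_jR_j^n,\qquad\mu_j(B_s(z))\le\Gamma_js^n\ \ (s\ge\epsilon_j),\qquad\Theta(\cdot,jR_j)\le\theta_j\text{ on }\mathcal P_j.$$

Fix $0<\kappa\le2^{-n-1}$ with $5^nC_0\kappa<1/2$. For $y\in\mathcal P_j$, let $s(y)$ be the least $s\ge\epsilon_j$ such that $\mu_j(\overline B_s(y))\ge\kappa\Gamma_js^n$. Then $s(y)\le2R_j$. Separation gives $\mu_j(\overline B_s(y))\le C(s/\epsilon_j)^2s^n$, so $s(y)/\epsilon_j\to\infty$ uniformly. By minimality of $s(y)$,
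$$\mu_j(B_{s(y)}(y))\le\kappa\Gamma_js(y)^n.\tag{4.3}$$

*Step 2: we claim that*
$$\max_{y\in\mathcal P_j}\int_{s(y)/5}^{4R_j}d(y,r)\frac{dr}r\longrightarrow0.\tag{4.4}$$
Take any $y_j\in\mathcal P_j$, put $s_j=s(y_j)$, and let $u_{y_j,s_j}\to v$. The measures $\mu_j(y_j+s_j\,\cdot)/(\Gamma_js_j^n)$ converge to a measure $\tilde\mu$ with $\tilde\mu(\overline B_1)\ge\kappa$ and $\tilde\mu(B_t(p))\le t^n$ for all $p$ and $t$. Hence $\operatorname{spt}\tilde\mu\cap\overline B_1$ contains $n+1$ affinely independent points.

For fixed $\eta,\tau\in(0,1)$, the number $\theta_*-\eta$ is good. Covering by balls of radius $\tau s_j$, we get
$$\mu_j\big(\{z\in B_{2s_j}(y_j):\Theta(z,\tau s_j)\le\theta_*-\eta\}\big)\le C(\eta,\tau)s_j^n=o(\Gamma_js_j^n).$$
So each $p\in\operatorname{spt}\tilde\mu\cap\overline B_1$ is the limit of $(z_j-y_j)/s_j$ for some $z_j\in\mathcal P_j$ satisfying
$$\Theta(z_j,jR_j)-\Theta(z_j,\tau_js_j)\to0,\qquad\tau_j\to0.\tag{4.5}$$

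By Lemma 3.2(3) and cone splitting, a translate of $v$ is cylindrical. Since $\gamma_v(0)\ge5/4$, Lemma 3.3 places $0$ on its axis. Thus $v$ is homogeneous about $0$, and $\int_{s_j/5}^{Ts_j}d(y_j,r)\frac{dr}r\to0$ for every $T\geq1$.

For the remaining radii, compare $y_j$ with one of the sequences $z_j$. By (4.2), (4.1) and (4.5), their contribution is at most $o(1)+CT^{-2}$. This proves (4.4).

*Step 3.* By Vitali's lemma, choose disjoint balls $B_{s(y_l)/5}(y_l)$ such that the balls $B_{s(y_l)}(y_l)$ cover $\mathcal P_j$. By (4.4), Lemma 4.2 applies for large $j$. With (4.3), it gives
$$\tfrac12\Gamma_jR_j^n\le\kappa\Gamma_j\sum_ls(y_l)^n\le5^nC_0\kappa\,\Gamma_jR_j^n,$$
contrary to the choice of $\kappa$. ∎

**Proof of Theorem 1(a) for $N\ge3$.** Proposition 4.3 gives the volume bound. It also shows that the restriction $\mu$ of $\mathcal H^n$ to $\Sigma\cap K$ satisfies $\mu(B_r(x))\le Cr^n$. By Lemma 4.1 and (4.1),
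$$\iint_0^{r_1}\beta_\mu(x,r)^2\frac{dr}r\,d\mu(x)\le C\iint_0^{r_1}d(y,r)\frac{dr}r\,d\mu(y)<\infty.$$
So $\Sigma$ is rectifiable by (G2).

By compactness and Lemma 3.4, there is $c>0$ such that $\mathcal H^{N-1}(Z\cap B_{cr}(x))\le r^{N-1}$ whenever $x\in Z\cap K$, $r\le r_1$ and $\mathcal N(x,r)<5/4$. Assign to each $x\in\mathcal R\cap K$ the least integer $l\ge0$ with $\mathcal N(x,2^{-l}r_1)<5/4$. If $l\ge1$, then $x\in\Sigma_{2^{1-l}r_1}$. The points with a given $l$ can therefore be covered by $C2^{ln}$ balls of radius $c2^{-l}r_1$ centred at such points. Hence
$$\mathcal H^{N-1}(Z\cap K)\le C\sum_l2^{l(N-2)}2^{-l(N-1)}<\infty.\qquad∎$$

## 5. The second variation

From now on $N\ge2$. Call $\varphi:\Omega\setminus Z\to\mathbb R$ *admissible* if:

- it is locally Lipschitz and vanishes outside a compact subset of $\Omega\setminus\Sigma$;
- near each regular point, with $w=u_i-u_l$, the function $(\operatorname{sign}w)\varphi$ has a Lipschitz extension $\psi$ across $Z$.

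Then $\varphi^2$ is well defined on $\mathcal R$. Set
$$Q(\varphi)=\int_{\Omega\setminus Z}|\nabla\varphi|^2-\int_{\mathcal R}\frac{\lambda_i+\lambda_l}{|\nabla w|}\,\varphi^2\,d\mathcal H^{N-1},$$
where $i,l$ are the two adjacent phases.

**Lemma 5.1.** *Every $x\in\Sigma$ has a neighbourhood such that $Q(\varphi)\ge0$ for all admissible $\varphi$ supported in it.*

*Proof.* Given an admissible $\varphi$, define $u^s$ as follows. Near regular points, replace $(u_i,u_l)$ by $((w+s\psi)^+,(w+s\psi)^-)$. Elsewhere, add $s\varphi$ to the positive component. For small $|s|$ these definitions are consistent and give a $\mathbb T$-valued map.

The total Dirichlet energy of $u^s$ is a quadratic polynomial in $s$ with leading coefficient $\int|\nabla\varphi|^2$. By the coarea formula,
$$M_i(s):=\int u_i^s=\int u_i+s\int_{\omega_i}\varphi+\frac{s^2}2\int_{\mathcal R\cap\partial\omega_i}\frac{\varphi^2}{|\nabla w|}+o(s^2).$$
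Hence $J(u^s,\Omega)=J(u,\Omega)+cs+s^2Q(\varphi)+o(s^2)$ for some $c\in\mathbb R$. For (B), minimality gives $Q(\varphi)\ge0$.

For (A), suppose first that $\int_{\omega_i}\varphi=0$ for all $i$. Then $M_i(s)=1+O(s^2)$ and $\int|\nabla u_i^s|^2\to\lambda_i$, so
$$\sum_iM_i(s)^{-2}\int|\nabla u_i^s|^2=J(u^s,\Omega)+2\sum_i\lambda_i+o(s^2).$$
The left side is minimal at $s=0$, so again $Q(\varphi)\ge0$.

Now suppose that every neighbourhood of $x$ supports an admissible function with $Q<0$. The supports avoid $x$, so we can choose $k+1$ such functions with disjoint supports. Some nontrivial linear combination of them satisfies the $k$ constraints and has $Q<0$, a contradiction. ∎

**Lemma 5.2.** *If $x_j\to x\in\Sigma$ and $v=\lim u_{x_j,r_j}$ is cylindrical, then $\lambda'=0$. If in addition its degree exceeds $3/2$, then $v$ is a cross.*

*Proof.* Suppose that $\lambda'\ne0$. Let the faces of $v$ lie at $0=\theta_0<\dots<\theta_p=2\pi$, with openings $a_l=\theta_l-\theta_{l-1}<\pi/2$. Then $p\ge5$, and
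$$\sum_l\cot a_l\ge\sum_l\Big(\frac\pi2-a_l\Big)=\frac{p\pi}2-2\pi\ge\frac\pi2.$$
By Lemma 3.3, the weight in the form $Q_v$ on the $l$-th face is $2(\cot a_l+\cot a_{l+1})/\rho$, with indices taken modulo $p$. Put
$$q(f)=\int_0^{2\pi}f'^2\,d\theta-2\sum_{l=1}^p(\cot a_l+\cot a_{l+1})f(\theta_l)^2.$$
We have $q(1)<0$, and
$$q\big(\cos\tfrac\theta2\big)+q\big(\sin\tfrac\theta2\big)=\frac\pi2-4\sum_l\cot a_l<0.$$
So for either parity of $p$ there is $f$ with $f(2\pi)=(-1)^pf(0)$ and $q(f)<0$.

On the $l$-th planar sector, put $\varphi_0=(-1)^l\zeta(\log\rho)f(\theta)$, where $\zeta\in C_c^\infty(\mathbb R)$. This function is admissible for the planar profile, and its form equals
$$\int\zeta'^2\int f^2+q(f)\int\zeta^2.$$
This is negative when $\zeta$ varies slowly enough. Multiplying by a slowly varying cutoff along the axis gives an admissible $\varphi$ with $Q_v(\varphi)<0$ and with compact support off the axis.

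By Lemma 3.4, near the part of each face in this support, $u_j$ has just the two corresponding phases, and $w_j\to w$ in $C^1$. Set $\varphi_j=(\operatorname{sign}w_j)\psi$ there and $\varphi_j=\varphi$ elsewhere. For large $j$, the function $\varphi_j$ is admissible for $u_j$, and $Q_{u_j}(\varphi_j)\to Q_v(\varphi)<0$. Scaling back multiplies the form by $r_j^{N-2}$, so this contradicts Lemma 5.1.

Thus $\lambda'=0$, and $v$ has $2\gamma$ wedges, where $\gamma=\lim\mathcal N(x_j,r_j)$. By monotonicity and continuity in the centre, $\gamma\le\gamma(x)\le2$. So $\gamma>3/2$ forces $\gamma=2$, and $v$ is a cross. ∎

## 6. Proof of Theorem 1(c) and of $\mathcal S=\emptyset$ in the plane

### Points without a cross blow-up

Let $N\geq3$, and let $E$ be the set of points of $\mathcal S$ with no cross blow-up. By Lemma 5.2, every blow-up at a point of $E$ has an invariance subspace of dimension at most $N-3$. We check (G3) with $f=\Theta(\cdot,0+)$.

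Let $x\in E$, $r_j\to0$ and $u_{x,r_j}\to v$. Suppose that $y_j\in\overline B_{r_j}(x)$ and $f(y_j)\to f(x)$. For each fixed $r>0$ and $T>1$ we have $\limsup\Theta(y_j,Tr_j)\le\Theta(x,r)$. Letting $r\to0$ shows that Lemma 3.2(3) applies to $y_j$. By cone splitting, every limit of $(y_j-x)/r_j$ lies in the invariance subspace of $v$. The hypothesis of (G3) now follows by contradiction, and $\dim_{\mathcal H}E\le N-3$.

### The set $\mathcal S$ is null

Suppose that $\mathcal H^n(\mathcal S)>0$. When $N=2$, this means that $\mathcal S\ne\emptyset$. In that case $M$, $K_0$ and $K_1$ below are a single point of $\mathcal S$, the variable $z$ is absent, and $\delta\equiv0$.

*Step 1: a uniform piece of crosses.* By rectifiability, after a rotation, $\mathcal S$ meets a graph
$$M=\{(\psi(z),z):z\in\mathbb R^n\},\qquad\psi\in C^1(\mathbb R^n;\mathbb R^2),\quad|\nabla\psi|\le\tfrac1{10},$$
in a set of positive measure. By Egorov's theorem there are compact sets $K_1\subset K_0\subset\mathcal S\cap M$ of positive measure such that:

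- $\Theta(\cdot,r)$ converges uniformly on $K_0$ as $r\to0$;
- the density ratios of $K_0$ in $M$ converge to 1 uniformly on $K_1$.

Let $x_j\in K_1$, $x_j\to x$, and $r_j\to0$. Every point of $T_xM$ is a limit of points of $(K_0-x_j)/r_j$. By Lemma 3.2(3), any limit of $u_{x_j,r_j}$ is cylindrical with axis $T_xM$ and degree at least $3/2+\delta_N$. By Lemma 5.2 it is a cross.

In particular $\gamma=2$ on $K_1$. By (3.3) and the Lipschitz bound on the rescalings,
$$|\nabla u|\le C\rho\log(1/\rho)\quad\text{in }B_{2\rho}(x),\qquad x\in K_1,\ \rho\text{ small}.\tag{6.1}$$

*Step 2: a region without singular points.* Let $E\subset\mathbb R^n$ now denote the projection of $K_1$. For $(y,z)\in\mathbb R^2\times\mathbb R^n$, put
$$\rho=|y-\psi(z)|,\qquad\delta=\operatorname{dist}(z,E).$$
Let $C(z,\rho)$ be the circle with given $z$ and $\rho$. We claim that there is $r_2>0$ such that:

(i) no point with $\delta<\rho\le r_2$ belongs to $\Sigma$;

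(ii) if $z\in E$ and $0<\rho\le r_2$, then $C(z,\rho)$ meets $Z$ in exactly four points, transversally.

Suppose that (i) fails along a sequence with $\rho_j\to0$. Rescale by $\rho_j$ about the point of $K_1$ lying above a point of $E$ nearest to $z_j$. The limit is a cross with axis $T_xM$. The singular points converge to a point at vertical distance 1 from this axis, which contradicts Lemmas 3.2(2) and 3.3.

For (ii), rescale in the same way. The circles converge to the unit circle of $\mathbb R^2\times\{0\}$. This plane is transversal to the axis, so the circle meets each of the four faces once, transversally. Lemma 3.4 then gives (ii).

Translate so that $0$ is a density point of $K_1$. Decrease $r_2$ so that Lemma 5.1 holds in $B_{2r_2}$. Replace $E$ by $E\cap\{|z|\le r_2/4\}$, which still has positive measure. This can only increase $\delta$, so (i) and (ii) persist.

*Step 3: a global choice of sign.* The region
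$$\mathcal G=\{|z|<r_2/2,\ \delta<\rho<r_2\}\subset\Omega\setminus\Sigma$$
is homeomorphic to the product of a ball, an interval and a circle, because $\delta\le|z|<r_2/2$. Its fundamental group is generated by $C(0,r_2/2)$.

Near each point of $\mathcal G$ there are exactly two functions with values $\pm1$ that are locally constant off $Z$ and change sign across $Z$. These local choices form a double cover of $\mathcal G$. By (ii), the generator crosses $Z$ an even number of times, so the cover is trivial. Hence there is a global such function $\sigma:\mathcal G\setminus Z\to\{\pm1\}$.

*Step 4: test functions of bounded energy.* Let $\chi$ be a Lipschitz cutoff equal to 1 on $[0,1/4]$ and to 0 on $[1/2,\infty)$. For small $t$, let $\zeta_t$ equal 1 on $[t,r_2/8]$ and vanish outside $[t^2,r_2/4]$. Let it be affine in $\log\rho$ on the two remaining intervals. Then
$$\varphi_t=\sigma\,\zeta_t(\rho)\,\chi(\delta/\rho)$$
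has compact support in $\mathcal G$ and is admissible.

The gradient of $\chi(\delta/\rho)$ is bounded by $C/\rho$, and it vanishes unless $2\delta\le\rho\le4\delta$. Integrating first in $y$ gives
$$\int|\nabla\varphi_t|^2\le Cr_2^n\Big(\int\zeta_t'(\rho)^2\rho\,d\rho+\log2\Big)\le C,$$
uniformly in $t$.

*Step 5: the surface term diverges.* Let $\mathcal R_l=\mathcal R\cap\{z\in E,\ 2^{-l-1}\le\rho<2^{-l}\}$. By (ii), for large $l$ the Lipschitz map $(y,z)\mapsto(\rho,z)$ sends $\mathcal R_l$ onto $[2^{-l-1},2^{-l})\times E$. Therefore
$$\mathcal H^{N-1}(\mathcal R_l)\ge c\,2^{-l}\mathcal H^n(E).$$
By (6.1), $|\nabla w|\le Cl2^{-l}$ on $\mathcal R_l$. Also $\varphi_t^2=1$ there when $l\ge l_0$ and $2^{-l-1}\ge t$, for a fixed $l_0$. Thus
$$Q(\varphi_t)\le C-c\,\mathcal H^n(E)\sum_{l_0\le l\le\log_2(1/t)-1}\frac1l\longrightarrow-\infty\qquad(t\to0).$$
This contradicts Lemma 5.1. Hence $\mathcal H^{N-2}(\mathcal S)=0$, and $\mathcal S=\emptyset$ if $N=2$. ∎

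## 7. Proof of Theorem 1(b)

Let $x_0\in\mathcal Y$. Since $\mathcal S$ is closed, all singular points in a small closed ball about $x_0$ belong to $\mathcal Y$. Below, $x$ and $x'$ denote such points, and all estimates are uniform in them. By Dini's theorem, $\mathcal N(x,r)\downarrow3/2$ uniformly. By Lemma 3.2(4) and (H1), every limit with these centres is a normalized Y-map.

*Step 1: no holes and no other phases.* Let $u_j$ converge to such a Y-map. Take a two-dimensional disc centred on its axis and orthogonal to it. By Lemma 3.4, for large $j$ the boundary circle consists of three arcs that carry three different phases of $u_j$.

Consider the closures of the first phase, of the second phase, and of the union of all the others. These three closed sets cover the disc, and each contains one of the closed arcs. By the Knaster–Kuratowski–Mazurkiewicz lemma they have a common point. By Theorem 0 this point is singular. Thus *the disc contains a singular point of $u_j$ for large $j$*. This holds uniformly for discs of a fixed radius with bounded centres.

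For small $r$, the map $u_{x,r}$ is close to a Y-map whose three labels are locally constant in $(x,r)$. After shrinking the neighbourhood of $x_0$, we may assume that they are always $1,2,3$.

Suppose that points $p_j\to x_0$ belong to another phase. Let $x_j$ be a singular point nearest to $p_j$, and rescale about $x_j$ by $|p_j-x_j|$. By the statement on discs, the limit of the rescaled $p_j$ lies off the axis. This contradicts Lemma 3.4 if that limit is a zero, and uniform convergence otherwise. So only the phases $1,2,3$ occur near $x_0$.

*Step 2: decay.* Since $\nu\downarrow-1/2$ uniformly, the last inequality in (3.2) gives
$$m(x,r)\ge c_\eta r^{-1/2+\eta}\qquad\text{for every }\eta>0.\tag{7.1}$$
Then $\dot m/m\ge-1/2-Cr^{1/4}$ by (3.2), and so $m\le Cr^{-1/2}$. Hence the maps $U_r=r^{-3/2}u(x+r\,\cdot)$ are uniformly Lipschitz on $B_2$.

Put $V(r)=\mathcal W(U_r)=r(I-\frac32h)$. The inequality $\nu\ge-1/2$ reads $W+Am\ge-m^2/2$. It implies
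$$V\ge-r(Am+\Lambda^2/2)\ge-Cr^{1/2}.\tag{7.2}$$
Let $\bar U_r$ be the $3/2$-homogeneous extension of the trace of $U_r$ on $\partial B_1$. Direct differentiation gives
$$\dot V=(N+1)\big(\mathcal W(\bar U_r)-V\big)+\int_{\partial B_1}|\dot U_r|^2.$$

For small $r$, (H2) applies to a multiple of $\bar U_r$. To see this, let $u_j$ converge to a Y-map. The gradients are bounded, and they converge pointwise off the zero set of the Y-map. So the traces converge in $H^1(\partial B_1)$. The phases converge in Hausdorff distance by uniform convergence and Lemma 3.4.

Combining (H2) with (F2) gives $V\le(1-\epsilon_0)\mathcal W(\bar U_r)+Cr^{1/2}$. Using (7.2), we find $\alpha\in(0,1/16]$ such that
$$\dot V\ge4\alpha V+\int_{\partial B_1}|\dot U_r|^2-Cr^{1/2}.$$
Integration gives $V\le Cr^{4\alpha}$, and then $\int_0^r\int_{\partial B_1}|\dot U_s|^2\frac{ds}s\le Cr^{4\alpha}$. By Cauchy–Schwarz on dyadic intervals, $U_r$ has a limit $Y_x$, and
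$$\|U_r-Y_x\|_{L^2(\partial B_1)}\le Cr^{2\alpha}.$$

By (7.1), $\|U_r\|_{L^2(\partial B_1)}\ge cr^\alpha$. Evaluating at one small fixed $r$ shows that $\|Y_x\|_{L^2(\partial B_1)}\ge c>0$. Thus $Y_x$ is a Y-map whose amplitude is bounded above and below.

From now on, $\alpha>0$ may decrease from line to line. Interpolation with the Lipschitz bound yields
$$|u(p)-Y_x(p-x)|\le C|p-x|^{3/2+\alpha}.\tag{7.3}$$

*Step 3: the junction.* Let $L_x$ be the axis of $Y_x$, and let $r=|x-x'|$. Comparing (7.3) at $x$ and $x'$ on a ball of radius $\sqrt r$ gives
$$\|Y_x-Y_{x'}\|_{L^\infty(B_1)}\le Cr^\alpha.$$
Across each face of a Y-map, the difference of the two adjacent components is harmonic with nonzero gradient. So the normals to the faces, and hence $L_x$, depend Hölder continuously on $x$.

Comparing at scale $r$ gives $|Y_x-Y_x(\cdot-e)|\le Cr^\alpha$ on $B_2$, where $e=(x'-x)/r$. By homogeneity, the supremum of the left side is at least $c\operatorname{dist}(e,L_x)^{3/2}$. Hence
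$$\operatorname{dist}(x'-x,L_x)\le C|x-x'|^{1+\alpha}.$$

It follows that, near $x_0$, the set $\Sigma$ projects injectively to $L_{x_0}$. By Step 1, its projection contains a neighbourhood of the projection of $x_0$. The last two displayed estimates then show that $\Sigma$ is a $C^{1,\alpha}$ graph $\{(\psi(z),z)\}$ over $L_{x_0}$.

*Step 4: the three sheets.* Let $\Gamma=\mathcal R\cap\partial\omega_1\cap\partial\omega_2$, and let $\mathbf n$ be its unit normal pointing into $\omega_1$. For $x\in\Sigma$, let $\mathbf n(x)$ be the corresponding normal for $Y_x$.

Take $p\in\Gamma$ near $x_0$, a nearest singular point $x$, and $r=|p-x|$. Then $p-x\perp L_x$. By (7.3), Lemma 3.4 and compactness, only the phases 1 and 2 occur in $B_{cr}(p)$, and there $|\nabla(u_1-u_2)|\ge cr^{1/2}$. Since $|\Delta(u_1-u_2)|\le\Lambda$ in this ball, interior estimates and (7.3) give
$$|\mathbf n(p)-\mathbf n(x)|\le Cr^\alpha,\qquad|\mathbf n(p)-\mathbf n(p')|\le C\big(|p-p'|/r\big)^{1/2}\quad\text{for }p'\in\Gamma\cap B_{cr/2}(p).$$
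Use the second bound when $|p-p'|\le r^2$. Otherwise use the first bound together with Step 3. This shows that $\mathbf n$ is Hölder continuous on $\Gamma\cup\Sigma$.

Choose coordinates in which the relevant face of $Y_{x_0}$ is $\{y_1>0,\ y_2=0\}$. By (7.3), Lemma 3.4 and compactness, each small circle $C(z,\rho)$ about $\Sigma$ meets $\Gamma$ exactly once, transversally, in a direction close to $e_1$. So each slice of $\Gamma$ is a single arc starting at $\psi(z)$, with tangent close to $e_1$.

Thus $\Gamma$ is a graph $y_2=f(y_1,z)$ over $\{y_1>\psi_1(z)\}$, and $\nabla f$ is Hölder continuous up to the boundary. The same holds for the other two interfaces. Their tangent half-planes at $x\in\Sigma$ are the faces of $Y_x$, which meet at $120^\circ$. This proves (b).

For $N=2$, part (b) and $\mathcal S=\emptyset$ give (d), and hence (a). The proof of Theorem 1 is complete. ∎
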